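\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\eqdef}{\mathrel{:=}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\add}{\mathsf{a}}
\newcommand{\bin}{\mathsf{b}}

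\title{The Kreweras maps of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kreweras complement on non-crossing partitions of~$[n]$ is a planar construction whose order divides~$2n$.
We study what remains of these two properties for the Kreweras map, or rowmotion, of the weak order.
Planarity holds in every lattice quotient, as conjectured by D.~Albertin and V.~Pilaud.
The dynamics is instead governed by an adding machine in base~$(k+1)/k$.
We deduce that a parabolic quotient of the weak order on~$\Sym_n$ has an explicit orbit of size~$n!^{1-o(1)}$, which is optimal up to the error term.
For the weak order itself, we show that almost all permutations with $o(n/\log n)$ descents have superpolynomial orbits, and we determine exactly the orbits of the irreducible permutations.
In particular, the order of the Kreweras map is~$2^{\Omega(n^2)}$.
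\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Each element of a finite semidistributive lattice is determined by its canonical join representation, and also by its canonical meet representation.
Passing from one to the other yields a permutation of the lattice~\cite{Barnard}, called Kreweras map or rowmotion~\cite{ThomasWilliams, DefantWilliams}.
For the Tamari lattice, it is the complement of G.~Kreweras on non-crossing partitions~\cite{Kreweras}, whose square is a rotation.
For the weak order, it can be read on the non-crossing arc diagrams of N.~Reading~\cite{Reading}, and D.~Albertin and V.~Pilaud gave an algorithm to compute it in all lattice quotients~\cite{AlbertinPilaud}.
Little seems to be known about its orbits.
S.~Hopkins proved homomesy results for the weak order and some of its intervals~\cite{Hopkins}.
S.~Elizalde and J.~Striker described the map on the intervals formed by standard Young tableaux, and noted that its order is generally much larger than that of promotion~\cite{ElizaldeStriker}.
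Exponentially long orbits are known for some distributive lattices~\cite{RootedTrees}.

The first part of this paper deals with planarity.
We prove that in any lattice quotient of the weak order, the join diagram and the meet diagram of a congruence class never cross in their interiors (\cref{thm:planarity}).
This is the conjecture stated in~\cite[Sect.~3.3]{AlbertinPilaud}.

The second part contains our main result: the square of the Kreweras map acts as an adding machine.
We define a map on the words of length~$m$ on~$k+1$ letters, and we show that it is a single cycle (\cref{thm:machine}).
We then find a copy of this cycle in the parabolic quotient~$\Sym_{m+2k+1}/\Sym_{2k+1}$, which thus has an orbit of size exactly~$2(k+1)^m$ (\cref{thm:parabolic}).
Hence, the largest orbit of the Kreweras map of an interval of~$\Sym_n$ has size~$n!^{1-o(1)}$.
On the whole weak order, two copies of the machine run simultaneously, one on the small values and one on the large values.
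This gives superpolynomial orbits for almost all permutations with~$o(n/\log n)$ descents (\cref{coro:fewDescents}).
With a single descent, we can also follow the collisions of the two machines, and we obtain the complete list of orbits (\cref{thm:irreducibles}).
We do not determine all orbits of~$\Sym_n$, and the orbits that we exhibit in~$\Sym_n$ itself are only exponentially long (\cref{qu:long}).


\section{Kreweras maps and congruence classes}
\label{sec:classes}

We first recall how the Kreweras maps are expressed with arcs (\cref{subsec:recollection}), and translate this into a rule on permutations (\cref{subsec:blocks}).
We then prove the planarity of the bidiagrams of congruence classes (\cref{subsec:planarity}).


\subsection{Recollection on Kreweras maps and arcs}
\label{subsec:recollection}

Let~$L$ be a finite semidistributive lattice.
The \defn{label} of a cover relation~$x \lessdot y$ is the minimum of~$\set{z \in L}{z \le y \text{ and } z \not\le x}$.
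Sending an element to the set of labels of its lower covers is a bijection from~$L$ to the faces of the canonical join complex, and the same holds with upper covers~\cite{Barnard}.

\begin{definition}
The \defn{Kreweras map}~$\K_L$ sends~$x \in L$ to the element whose lower covers have the same set of labels as the upper covers of~$x$.
\end{definition}

Once~$L$ is identified with its canonical join complex, $\K_L$ is the inverse of the map denoted~$\eta_\join \circ \kappa_\meet$ in~\cite{AlbertinPilaud}.

We write the permutations of~$\Sym_n$ as words, and order them by inclusion of their sets of inverted pairs of values.
This is the \defn{weak order}.
Its cover relations exchange two adjacent letters.
An \defn{arc} is a tuple~$(a,b,A,B)$ with~$1 \le a < b \le n$ and~$A \sqcup B = {]a,b[}$.
Its \defn{subarcs} are the arcs~$(u, v, A \cap {]u,v[}, B \cap {]u,v[})$ for~$a \le u < v \le b$.
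Suppose that~$a < b$ are adjacent in a permutation~$\sigma$, in either order.
Their arc is~$(a,b,A,B)$, where~$A$ (resp.~$B$) consists of the values of~$]a,b[$ located before (resp.~after) them in~$\sigma$.
This is also the arc of the cover relation exchanging~$a$ and~$b$.
We denote by~$\delta_\join(\sigma)$ the set of arcs of the descents of~$\sigma$, and by~$\delta_\meet(\sigma)$ the set of arcs of its ascents.

\begin{proposition}[\cite{Reading}]
\label{prop:Reading}
The following hold in the weak order on~$\Sym_n$.
\begin{enumerate}[(i)]
\item The map~$\delta_\join$ is injective, and two cover relations have the same label if and only if they have the same arc.
\item For any lattice congruence~$\equiv$, there is a set~$I$ of arcs, closed under taking subarcs, such that a cover relation~$\sigma \lessdot \tau$ satisfies~$\sigma \not\equiv \tau$ if and only if its arc belongs to~$I$.
\end{enumerate}
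\end{proposition}

Let~$W$ be a lower interval of the weak order.
Its cover relations have the same labels in~$W$ as in~$\Sym_n$.
Call an ascent of~$\sigma \in W$ \defn{admissible} if exchanging its two letters gives an element of~$W$.
Then~$\K_W(\sigma)$ is the unique permutation~$\tau$ such that~$\delta_\join(\tau)$ is the set of arcs of the admissible ascents of~$\sigma$.
We write~$\K$ for~$\K_{\Sym_n}$, so that~$\delta_\join(\K(\sigma)) = \delta_\meet(\sigma)$.


\subsection{Reversing blocks}
\label{subsec:blocks}

The \defn{blocks} of~$\sigma \in W$ are the factors obtained by cutting~$\sigma$ between all adjacent letters that do not form an admissible ascent.
Two blocks are \defn{separated} if all letters of one are smaller than all letters of the other.
The next statement is a form of the inverse of~$\delta_\join$ described in~\cite{Reading}.

\begin{lemma}
\label{lem:blocks}
Let~$\tau$ be a concatenation of the reversed blocks of~$\sigma \in W$, in an order such that
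\begin{enumerate}[(i)]
\item any two blocks which are not separated appear in the same order in~$\sigma$ and in~$\tau$,
\item each junction between two consecutive reversed blocks is an ascent of~$\tau$.
\end{enumerate}
Then~$\K_W(\sigma) = \tau$.
\end{lemma}

\begin{proof}
By~(ii), the descents of~$\tau$ are the reversed admissible ascents of~$\sigma$.
Let~$ab$ be such an ascent and let~$a < c < b$.
As blocks are increasing, $c$ lies in another block, which is not separated from that of~$a$ and~$b$.
By~(i), $c$ is on the same side of~$a$ and~$b$ in~$\sigma$ and in~$\tau$, so that the two arcs coincide.
\end{proof}

\begin{example}
In~$\Sym_6$, the blocks of~$365214$ are~$36$, $5$, $2$ and~$14$, and~$\K(365214) = 263415$.
\end{example}


\subsection{Bidiagrams of congruence classes}
\label{subsec:planarity}

An arc~$\alpha = (a,b,A,B)$ is drawn as a curve from~$a$ to~$b$ which passes above~$A$ and below~$B$.
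Accordingly, its \defn{height}~$h_\alpha$ is~$1$ on~$A$, $0$ on~$\{a,b\}$ and~$-1$ on~$B$.
Two arcs~$\alpha$ and~$\alpha'$ \defn{cross in their interiors} when~$h_\alpha - h_{\alpha'}$ takes both a positive and a negative value on their common domain.

Fix a congruence~$\equiv$, with set of arcs~$I$ as in \cref{prop:Reading}\,(ii), and a class~$[\sigma, \tau]$ of~$\equiv$.
This class is a one element interval of the quotient, whose bidiagram in the sense of~\cite{AlbertinPilaud} is~$\delta_\join(\sigma) \sqcup \delta_\meet(\tau)$.
All its arcs belong to~$I$, since~$\sigma$ and~$\tau$ are the extremities of the class.
Write~$c \prec d$ when~$c$ precedes~$d$ in both~$\sigma$ and~$\tau$.
Comparing inversion sets shows that~$[\sigma, \tau]$ is the set of linear extensions of~$\prec$, see~\cite{BjornerWachs}.

\begin{lemma}
\label{lem:cut}
For any arc~$(u,v,U,V) \in I$, there are~$c \in V \cup \{u,v\}$ and~$d \in U \cup \{u,v\}$ with~$c \prec d$.
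\end{lemma}

\begin{proof}
Otherwise, the lower set~$D$ of~$\prec$ generated by~$U \cup \{u,v\}$ is disjoint from~$V$, and both~$u$ and~$v$ are maximal in~$D$.
List a linear extension of~$D \ssm \{u,v\}$, then~$u$ and~$v$ in either order, then a linear extension of the complement of~$D$.
We obtain two congruent permutations which form a cover relation with arc~$(u,v,U,V)$.
This contradicts \cref{prop:Reading}\,(ii).
\end{proof}

\begin{theorem}
\label{thm:planarity}
For any class~$[\sigma, \tau]$ of any lattice congruence of the weak order, no two arcs of~$\delta_\join(\sigma) \sqcup \delta_\meet(\tau)$ cross in their interiors.
\end{theorem}

\begin{proof}
Both~$\delta_\join(\sigma)$ and~$\delta_\meet(\tau)$ are non-crossing~\cite{Reading}.
Assume that~$\alpha = (a,b,A,B) \in \delta_\meet(\tau)$ and~$\alpha' = (a',b',A',B') \in \delta_\join(\sigma)$ cross in their interiors.
Recall that~$\tau$ contains~$A$, then the factor~$ab$, then~$B$, while~$\sigma$ contains~$A'$, then the factor~$b'a'$, then~$B'$.
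Choose~$u < v$ at which~$h_\alpha - h_{\alpha'}$ has opposite non-zero signs, with~$v-u$ minimal.
The heights agree on~$]u,v[$, so that~$\alpha$ and~$\alpha'$ have a common subarc~$(u,v,U,V)$, which belongs to~$I$.

If~$h_\alpha(u) > h_{\alpha'}(u)$, then~$u$ precedes~$v$ in~$\tau$ and follows it in~$\sigma$, which contradicts~$\sigma \le \tau$.
Hence
\[
u \in (B \cup \{a\}) \cap (A' \cup \{a'\})
\qquad\text{and}\qquad
v \in (A \cup \{b\}) \cap (B' \cup \{b'\}).
\]
In~$\tau$, the set~$U$ precedes~$V \cup \{u\}$, and~$v$ precedes~$V$.
In~$\sigma$, the set~$U$ precedes~$v$, and~$u$ precedes~$V$.
\cref{lem:cut} thus forces~$u$ and~$v$ to be comparable for~$\prec$.
But~$v$ precedes~$u$ in~$\tau$ unless~$(u,v) = (a,b)$, and~$u$ precedes~$v$ in~$\sigma$ unless~$(u,v) = (a',b')$.
One of these two exceptions therefore occurs.

Suppose that~$(u,v) = (a,b)$, so that~$a \in A'$ and~$b \in B'$.
The pair~$a' < a$ is inverted in~$\sigma$, and thus in~$\tau$.
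As~$a$ and~$b$ are adjacent in~$\tau$, the letter~$b$ also precedes~$a'$ in~$\tau$.
We can therefore consider the smallest~$z \in B'$ which precedes~$a'$ in~$\tau$, and the subarc~$(a', z, U', V') \in I$ of~$\alpha'$.
In~$\sigma$, the set~$U'$ precedes~$a'$, which precedes~$V' \cup \{z\}$.
In~$\tau$, the letter~$z$ precedes~$a'$, which precedes~$V'$ by minimality of~$z$.
This excludes all the relations allowed by \cref{lem:cut}.

Suppose finally that~$(u,v) = (a',b')$, so that~$a' \in B$ and~$b' \in A$.
The pair~$a < a'$ is not inverted in~$\tau$, and thus not in~$\sigma$.
Hence~$b'$ follows~$a$ in~$\sigma$.
Consider the smallest~$z \in A$ which follows~$a$ in~$\sigma$, and the subarc~$(a, z, U', V') \in I$ of~$\alpha$.
In~$\tau$, the set~$U' \cup \{z\}$ precedes~$a$, which precedes~$V'$.
In~$\sigma$, the set~$U'$ precedes~$a$, which precedes~$z$.
This again contradicts \cref{lem:cut}.
\end{proof}


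\section{Kreweras maps and adding machines}
\label{sec:machines}

We now turn to orbits.
We define the adding machine and prove that it is transitive (\cref{subsec:machine}).
We then locate it in a parabolic quotient (\cref{subsec:parabolic}) and in the weak order (\cref{subsec:fewDescents}).
Finally, we compute the orbits of the irreducible permutations (\cref{subsec:irreducibles}).


\subsection{An adding machine on words}
\label{subsec:machine}

Fix~$k \ge 1$ and let~$\Sigma \eqdef \{0, \dots, k\}$.

\begin{definition}
\label{def:machine}
For~$u \in \Sigma^m$, the word~$\add(u) \in \Sigma^m$ is defined as follows.
Let~$c \in [m]$ and~$j \eqdef u_c$.
\begin{itemize}
\item If~$j < k$ and~$c$ is the first occurrence of~$j$ in~$u$, then~$\add(u)_c \eqdef j+1$.
\item Otherwise, $\add(u)_c$ is the largest~$i \le j$ such that~$i = 0$ or~$i-1$ occurs in~$u_1 \dots u_{c-1}$.
\end{itemize}
\end{definition}

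\begin{example}
For~$k = 2$ and~$m = 2$, the map~$\add$ is the cycle
\[
00 \mapsto 10 \mapsto 21 \mapsto 02 \mapsto 11 \mapsto 20 \mapsto 01 \mapsto 12 \mapsto 22 \mapsto 00.
\]
For~$k = 1$, it adds~$1$ to a binary number written with its least significant digit first.
\end{example}

The link with permutations will only use the following two properties, which are immediate from the definition.

\begin{lemma}
\label{lem:properties}
Let~$u \in \Sigma^m$ and~$1 \le i \le k$.
\begin{enumerate}[(i)]
\item The letter~$i$ occurs in~$\add(u)$ if and only if~$i-1$ occurs in~$u$, and their first occurrences are then at the same position.
\item Assume that~$i-1$ occurs in~$u_1 \dots u_{c-1}$, and that~$c$ is not the first occurrence of a letter smaller than~$k$. Then~$\add(u)_c \ge i$ if and only if~$u_c \ge i$.
\end{enumerate}
\end{lemma}

To iterate~$\add$, we factorize it into binary adding machines, and we argue by recursion on the first letter as is usual for self-similar groups~\cite{Nekrashevych}.
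For~$0 \le i < k$, let~$\bin_i$ exchange the letters~$i$ and~$i+1$ in the shortest prefix containing~$i$, or in the whole word if~$i$ does not occur.
Thus
\[
\bin_i(i \cdot u) = (i+1) \cdot u,
\qquad
\bin_i \big( (i+1) \cdot u \big) = i \cdot \bin_i(u),
\qquad
\bin_i(j \cdot u) = j \cdot \bin_i(u) \text{ for } j \notin \{i, i+1\}.
\]
Each~$\bin_i$ is a bijection, and~$\bin_i$ commutes with~$\bin_j$ when~$|i-j| \ge 2$ as they involve disjoint pairs of letters.
For~$S \subseteq \Sigma$, define~$\add_S$ as in \cref{def:machine}, except that the letters of~$S$ are regarded as having occurred before the first position.
Maps are composed from right to left.

\begin{lemma}
\label{lem:factorization}
We have~$\add_S = \bin_{i_1} \cdots \bin_{i_r}$, where~$\{i_1 < \dots < i_r\} = \{0, \dots, k-1\} \ssm S$.
\end{lemma}

\begin{proof}
We proceed by induction on the length, and apply the product to a word~$j \cdot u$.

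Assume first that~$j < k$ and~$j \notin S$.
The factor~$\bin_j$ changes the first letter to~$j+1$ and does not act on the rest of the word.
All other factors fix the first letter and act on the rest.
By induction, the result is~$(j+1) \cdot \add_{S \cup \{j\}}(u) = \add_S(j \cdot u)$.

Otherwise, let~$i \le j$ be maximal such that~$i = 0$ or~$i-1 \in S$.
The factors~$\bin_{j-1}, \dots, \bin_i$ are all present, and successively lower the first letter to~$i$.
The other factors fix the first letter, because there is no factor~$\bin_j$ or~$\bin_{i-1}$.
All factors act on the rest of the word, so that the result is~$i \cdot \add_S(u) = \add_S(j \cdot u)$.
\end{proof}

\begin{theorem}
\label{thm:machine}
For any word~$u$, we have~$\add^{k+1}(0 \cdot u) = 0 \cdot \add^k(u)$.
Consequently, $\add$ acts on~$\Sigma^m$ as a single cycle of length~$(k+1)^m$.
\end{theorem}

\begin{proof}
Let~$P_j \eqdef \bin_0 \cdots \bin_{j-1}$ and~$Q_j \eqdef \bin_j \cdots \bin_{k-1}$, so that~$P_0$ and~$Q_k$ are the identity.
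By \cref{lem:factorization} and the commutation relations, $\add = P_j Q_j$ and~$\add_{\{j\}} = P_j Q_{j+1} = Q_{j+1} P_j$ for~$0 \le j < k$.
Moreover, $\add(j \cdot u) = (j+1) \cdot \add_{\{j\}}(u)$ for~$j < k$, and~$\add(k \cdot u) = 0 \cdot \add(u)$.
Hence~$\add^{k+1}(0 \cdot u) = 0 \cdot g(u)$, where
\[
g = \add \, \add_{\{k-1\}} \cdots \add_{\{0\}}
= \add \, (Q_k P_{k-1}) \cdots (Q_1 P_0)
= \add \, (P_{k-1} Q_{k-1}) \cdots (P_1 Q_1)
= \add^k.
\]
If~$\add$ is a single cycle on~$\Sigma^{m-1}$, then so is~$\add^k$, since~$k$ is coprime to~$(k+1)^{m-1}$.
All words of~$\Sigma^m$ starting with~$0$ then lie in one orbit of~$\add$.
As~$\add$ permutes the first letter cyclically, this orbit is all of~$\Sigma^m$.
\end{proof}

\begin{remark}
In \cref{thm:machine}, $k+1$ steps at one position carry~$k$ steps to the next position.
This is the carry rule of numeration in the rational base~$(k+1)/k$, studied in~\cite{AFS}.
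\end{remark}


\subsection{Long orbits in parabolic quotients}
\label{subsec:parabolic}

Let~$W_{m,r}$ be the set of permutations of~$[m+r]$ in which~$m+1, \dots, m+r$ appear in increasing order.
It is a parabolic quotient~$\Sym_{m+r}/\Sym_r$, and the lower interval of the weak order with top element~$(m+1) \cdots (m+r) \, m \cdots 1$.
We call \defn{small} the values at most~$m$, and we write~$\star_i \eqdef m+i$ for the other values, called \defn{stars}.
An ascent is admissible unless it consists of two stars.

For a word~$u$ on~$\Sigma$, let~$R_j(u)$ be the increasing list of the positions of~$j$ in~$u$, and let~$\overline{R}_j(u)$ be the reversed list.
To~$u \in \Sigma^m$ we associate the two elements of~$W_{m,2k+1}$
\begin{align*}
\lambda_u & \eqdef R_0(u) \star_1 \star_2 \, R_1(u) \star_3 \star_4 \cdots \star_{2k} \, R_k(u) \, \star_{2k+1}, \\
\mu_u & \eqdef \star_1 \, \overline{R}_0(u) \star_2 \star_3 \, \overline{R}_1(u) \star_4 \cdots \star_{2k} \star_{2k+1} \, \overline{R}_k(u).
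\end{align*}

\begin{theorem}
\label{thm:parabolic}
For~$k, m \ge 1$, the Kreweras map of~$W_{m,2k+1}$ sends~$\lambda_u$ to~$\mu_u$, and~$\mu_u$ to~$\lambda_{\add(u)}$.
These permutations thus form a single orbit, of size~$2(k+1)^m$.
\end{theorem}

\begin{proof}
The blocks of~$\lambda_u$ are the factors~$R_j(u) \, \star_{2j+1}$ and the single letters~$\star_{2j}$.
Reversing them in place gives~$\mu_u$, and all junctions are ascents.
The first claim thus follows from \cref{lem:blocks}.

If~$j$ occurs in~$u$, let~$\ell_j$ be its first position.
The blocks of~$\mu_u$ are the pairs~$\ell_{i-1} \, \star_{2i}$, for the~$i \in [k]$ such that~$i-1$ occurs in~$u$, and all remaining single letters.
By \cref{lem:properties}\,(i), the list~$R_i(\add(u))$ starts with~$\ell_{i-1}$ for these~$i$, and is empty for all other~$i \in [k]$.
The descents of~$\lambda_{\add(u)}$ are therefore exactly the reversed pairs~$\star_{2i} \, \ell_{i-1}$, which gives condition~(ii) of \cref{lem:blocks}.

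We now check condition~(i).
The blocks containing a star keep their relative order, and any two single letters are separated.
It remains to consider a small single letter~$c$ and a pair~$\ell_{i-1} \, \star_{2i}$ with~$\ell_{i-1} < c$.
The letter~$c$ follows this pair in~$\mu_u$ if and only if~$u_c \ge i$, and in~$\lambda_{\add(u)}$ if and only if~$\add(u)_c \ge i$.
These conditions are equivalent by \cref{lem:properties}\,(ii).
This proves the second claim.

Finally, the small letter~$c$ is preceded by~$2u_c$ stars in~$\lambda_u$, and by~$2u_c+1$ stars in~$\mu_u$.
All these permutations are thus distinct, and they form one orbit by \cref{thm:machine}.
\end{proof}

\begin{example}
For~$k = 1$ and~$m = 2$, this orbit of~$W_{2,3}$ is
\[
12345 \mapsto 32145 \mapsto 23415 \mapsto 32451 \mapsto 13425 \mapsto 31452 \mapsto 34125 \mapsto 34521 \mapsto 12345.
\]
\end{example}

\begin{corollary}
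\label{coro:extremal}
The maximal size of an orbit of the Kreweras map of an interval of the weak order on~$\Sym_n$ is~$n!^{1-o(1)}$.
It is reached, up to the error term, by the orbit of the identity in a parabolic quotient.
\end{corollary}

\begin{proof}
The size is at most~$n!$.
Conversely, take~$k \eqdef \lfloor n/\log n \rfloor$ and~$m \eqdef n-2k-1$.
Then~$\lambda_{0 \dots 0}$ is the identity, and~$m \log(k+1) = n \log n - n \log\log n - O(n)$.
\end{proof}


\subsection{Permutations with few descents}
\label{subsec:fewDescents}

We come back to the whole weak order.
For~$w \in \Sigma^n$, set~$\sigma_w \eqdef R_0(w) \cdots R_k(w)$.
Every permutation with exactly~$k$ descents is~$\sigma_w$ for a unique~$w \in \Sigma^n$.
The \defn{mirror}~$w^*$ is obtained by reading~$w$ backwards and replacing each letter~$j$ by~$k-j$.
We write~$\add^*(v) \eqdef \add(v^*)^*$, and we call a word \defn{full} if it contains all letters of~$\Sigma$.

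\begin{proposition}
\label{prop:twoMachines}
If~$u \in \Sigma^m$ and~$v \in \Sigma^{n-m}$ are full, then~$\K^2(\sigma_{u \cdot v}) = \sigma_{\add(u) \cdot \add^*(v)}$.
\end{proposition}

\begin{proof}
Let~$w \eqdef u \cdot v$ and~$w' \eqdef \add(u) \cdot \add^*(v)$.
Let~$\ell_j \le m < r_j$ be the first and last positions of~$j$ in~$w$.
The blocks of~$\sigma_w$ are the lists~$R_j(w)$, and~$\K(\sigma_w) = \overline{R}_0(w) \cdots \overline{R}_k(w)$ by \cref{lem:blocks}.
The blocks of the latter are the pairs~$\ell_{i-1} \, r_i$ for~$i \in [k]$, and all remaining single letters.

By \cref{lem:properties}\,(i) and its mirror, $R_i(w')$ starts with~$\ell_{i-1}$ and~$R_{i-1}(w')$ ends with~$r_i$.
The descents of~$\sigma_{w'}$ are thus exactly the reversed pairs, which appear in the same order as in~$\K(\sigma_w)$.
Consider now a single letter~$c$ with~$\ell_{i-1} < c < r_i$.
It follows the $i$th pair in~$\K(\sigma_w)$ if and only if~$w_c \ge i$, and in~$\sigma_{w'}$ if and only if~$w'_c \ge i$.
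These conditions are equivalent by \cref{lem:properties}\,(ii) when~$c \le m$, and by its mirror when~$c > m$.
We conclude with \cref{lem:blocks}.
\end{proof}

\begin{corollary}
\label{coro:fewDescents}
Let~$1 \le k < n$ and let~$t$ be a positive integer.
Among the permutations of~$\Sym_n$ with~$k$ descents, the proportion whose $\K$-orbit has fewer than~$t$ elements is at most
\[
2t(k+1) \Big( \frac{k}{k+1} \Big)^{\lfloor n/2 \rfloor}.
\]
In particular, if~$k = o(n/\log n)$, almost all of them have an orbit of size at least~$e^{n/(3k+3)}$.
\end{corollary}

\begin{proof}
Let~$m \eqdef \lfloor n/2 \rfloor$ and~$\varepsilon \eqdef 2(k+1) \big( k/(k+1) \big)^m$.
We can assume that~$t \le (k+1)^m$, as~$t\varepsilon \ge 1$ otherwise.
Write the words of~$\Sigma^n$ as~$u \cdot v$ with~$u \in \Sigma^m$, and call such a word good if~$u$ and~$v$ are full.
The proportion of words which are not good is at most~$\varepsilon$.
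The map~$F(u \cdot v) \eqdef \add(u) \cdot \add^*(v)$ is a bijection.
Hence, there are at least~$(1-t\varepsilon)(k+1)^n$ words~$w$ such that~$w, F(w), \dots, F^{t-1}(w)$ are all good.

These~$t$ words are distinct by \cref{thm:machine}.
Distinct good words give distinct permutations with~$k$ descents, so that the orbit of~$\sigma_w$ has at least~$t$ elements by \cref{prop:twoMachines}.
The bound follows since at most~$(k+1)^n$ permutations have~$k$ descents.
For the last sentence, use~$k/(k+1) \le e^{-1/(k+1)}$.
\end{proof}


\subsection{Orbits of irreducible permutations}
\label{subsec:irreducibles}

The join (resp.~meet) irreducible permutations are those with one descent (resp.~ascent).
Since~$\K$ sends a permutation with~$d$ descents to a permutation with~$n-1-d$ descents, it exchanges these two families.

\begin{theorem}
\label{thm:irreducibles}
Let~$n \ge 4$ and~$p \eqdef \lfloor n/2 \rfloor$.
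The irreducible permutations of~$\Sym_n$ split into the following orbits of~$\K$:
\begin{itemize}
\item for each~$1 \le i < p$, there are $2^i-1$ orbits of size~$3 \cdot 2^{i+1}$,
\item for each~$1 \le i < n/2$, there is one orbit of size~$4(2^i-1)$,
\item if~$n$ is even, there is one further orbit, of size~$2(2^p-1)$,
\item if~$n$ is odd, there are $2^p-1$ further orbits, of size~$2^{p+1}$.
\end{itemize}
\end{theorem}

\begin{example}
The sizes are~$4, 6, 12$ for~$n = 4$, and~$4, 8, 8, 8, 12, 12$ for~$n = 5$.
\end{example}

For the proof, take~$k = 1$.
The join irreducible permutations are the~$\sigma_w$ for the words~$w \in \{0,1\}^n$ which are not \defn{sorted}, that is, not of the form~$0^s1^t$.
Define a bijection~$T$ of~$\{0,1\}^n$ by
\[
T(1^s \, 0 \, u \, 1 \, 0^t) \eqdef 0^s \, 1 \, u \, 0 \, 1^t
\qquad\text{and}\qquad
T(1^s \, 0^t) \eqdef 0^s \, 1^t,
\]
for~$s, t \ge 0$ and any word~$u$.
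It commutes with the mirror.

\begin{lemma}
\label{lem:induced}
If~$w$ is not sorted, then~$\K^2(\sigma_w) = \sigma_{w'}$, where~$w'$ is the first word of~$T(w), T^2(w), \dots$ which is not sorted.
\end{lemma}

\begin{proof}
Assume that~$w = 1^s \, 0 \, u \, 1 \, 0^t$.
By \cref{lem:blocks}, $\K(\sigma_w) = \overline{R}_0(w) \, \overline{R}_1(w)$.
Its only ascent joins~$s+1$ to~$n-t$, and an intermediate value~$c$ precedes it if and only if~$w_c = 0$.
The only descent of~$\sigma_{T(w)}$ has the same arc.

Assume now that~$w = 1^s \, 0^t$ with~$s, t \ge 1$, so that~$T(w)$ is sorted.
Then~$\K(\sigma_w) = s \cdots 1 \, n \cdots (s+1)$.
Its only ascent has arc~$(1, n, \{2, \dots, s\}, \{s+1, \dots, n-1\})$.
This is the arc of the only descent of~$\sigma_{w'}$ for~$w' = 1 \, 0^{s-1} \, 1^{t-1} \, 0 = T^2(w)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:irreducibles}]
We first compute the cycles of~$T$.
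Let~$M \eqdef 2^p-1$.
Encode~$w \in \{0,1\}^n$ by the triple~$(x,c,y)$, where
\[
x \eqdef \sum_{j=1}^p w_j \, 2^{j-1},
\qquad
y \eqdef \sum_{j=1}^p (1-w_{n+1-j}) \, 2^{j-1},
\]
and~$c$ is the middle letter of~$w$.
When~$n$ is even, the coordinate~$c$ is to be ignored.
The mirror of~$(x,c,y)$ is~$(y,1-c,x)$, and~$T(x,c,y) = (x+1,c,y+1)$ whenever~$x < M$ and~$y < M$.

Consider the following starting words~$(M,c,y)$, each with an integer~$y'$:
\begin{enumerate}[(A)]
\item $c = 1$ and~$2^i \le y \le 2^{i+1}-2$ for some~$1 \le i < p$, with~$y' \eqdef 3 \cdot 2^i - 2 - y$,
\item $c = 1$ and~$y = 2^i-1$ for some~$0 \le i \le p$, with~$y' \eqdef y$,
\item for odd~$n$ only, $c = 0$ and~$0 \le y < M$, with~$y' \eqdef M-1-y$.
\end{enumerate}
We claim that~$T(M,c,y) = (0, 1-c, M-y')$ in all cases.
In case~(A), the first~$0$ of the word corresponds to the leading binary digit of~$y$, and is followed later by a~$1$.
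The map~$T$ thus complements the digits of~$y$ of weight at least~$2^i$, and adds~$1$ to the number formed by the others.
This turns~$y$ into~$y + 1 + 2^p - 3 \cdot 2^i = M-y'$.
In case~(B), the word is~$1^{n-i} \, 0^i$, and its image~$0^{n-i} \, 1^i$ has last coordinate~$2^p-2^i = M-y'$.
In case~(C), the first~$0$ is the middle letter, and~$y$ is turned into~$y+1 = M-y'$.

After~$y'$ further steps, we reach~$(y', 1-c, M)$, which is the mirror of~$(M,c,y')$.
In each case, $y \mapsto y'$ is an involution of the given range.
As~$T$ commutes with the mirror, the trajectory of~$(M,c,y)$ therefore runs through
\[
(j, \, 1-c, \, M-y'+j) \text{ for } 0 \le j \le y',
\qquad\text{and then}\qquad
(M-y+j, \, c, \, j) \text{ for } 0 \le j \le y.
\]
The first coordinate equals~$M$ only at the last step, except in case~(B) with~$i = p$, where it also does at the word~$(M,0,M)$.
That word is the starting word when~$n$ is even, and is not a starting word when~$n$ is odd.
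Distinct starting words thus lie in distinct cycles.
These cycles have length~$y+y'+2$, that is~$3 \cdot 2^i$ in case~(A), $2^{i+1}$ in case~(B) and~$2^p$ in case~(C).
The only exception is case~(B) with~$n = 2i$, where the length is~$2^i$.
The lengths add up to
\[
(4^p - 3 \cdot 2^p + 2) + (3 \cdot 2^p - 2) = 4^p
\quad\text{or}\quad
(4^p - 3 \cdot 2^p + 2) + (2^{p+2} - 2) + (4^p - 2^p) = 2 \cdot 4^p
\]
according to whether~$n$ is even or odd.
This is~$2^n$, so that we have found all cycles of~$T$.

The sorted words are the images of the words~$1^s \, 0^t$.
Hence they all lie in the cycles of type~(B).
Each such cycle contains two of them, except the cycle with~$n = 2i$, which contains one.
By \cref{lem:induced}, removing them yields the cycles of~$\K^2$ on the join irreducible permutations.
In particular, the cycle with~$i = 0$ disappears.
Since~$n \ge 4$, no permutation is both join and meet irreducible, and each cycle of~$\K^2$ gives an orbit of~$\K$ of twice its size.
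\end{proof}

\begin{corollary}
\label{coro:order}
For~$n \ge 4$, the order of the Kreweras map of~$\Sym_n$ is divisible by~$2^i-1$ for all~$1 \le i \le n/2$.
It is thus at least~$2^{(3/(4\pi^2) - o(1)) \, n^2}$.
\end{corollary}

\begin{proof}
The divisibility follows from \cref{thm:irreducibles}.
Let~$\Phi_d$ be the $d$th cyclotomic polynomial and let~$q$ be an odd prime.
By M\"obius inversion, the $q$-adic valuation of~$\Phi_d(2)$ is the number of~$e \ge 1$ such that~$2$ has order~$d$ modulo~$q^e$.
The least common multiple of the~$2^i-1$ for~$i \le p$ is therefore~$\prod_{d \le p} \Phi_d(2)$.
We conclude since~$\Phi_d(2) \ge 2^{\varphi(d)} \prod_{j \ge 1} (1-2^{-j}) \ge 2^{\varphi(d)-2}$ and~$\sum_{d \le p} \varphi(d) \sim 3p^2/\pi^2$.
\end{proof}

For~$k \ge 2$, \cref{prop:twoMachines} describes an orbit only as long as both halves of the word remain full.
The stars of \cref{subsec:parabolic} remove this restriction, but we have not found a substitute for them in the whole weak order.
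We thus leave the following question open.

\begin{question}
\label{qu:long}
Does the Kreweras map of~$\Sym_n$, or of one of its lattice quotients, have an orbit of size~$n!^{\Omega(1)}$?
\end{question}


\end{document}
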